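\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Comments}{Comments}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RH}{\mathrm{RH}}

\begin{document}

\title[The Riemann--Hilbert isomorphism for ${\rm P}_5$]{A short proof of the Riemann--Hilbert isomorphism for the fifth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Put and Top identified their moduli space of connections for ${\rm P}_5$ with the product of a monodromy surface and a line. We prove this directly, treating resonant and reducible parameters together with all others. The analysis consists of one Laurent expansion and two applications of the contraction principle, and it needs no restriction on the parameters. It also shows that the published statement needs a correction for the so-called exceptional parameters, and it supplies this correction.
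\end{abstract}

\maketitle

\section{Introduction and summary}

The equation ${\rm P}_5$ describes the deformations with constant monodromy of a rank two linear system with two simple poles and one double pole \cite{JM}. The monodromy data and the time should be coordinates on the whole space of such systems; this is the geometric reason for the Painlev\'e property. For generic exponents, results of this kind are due to Boalch \cite{Bo} and to Inaba and Saito \cite{IS}. See \cite{Mo,PR} for recent accounts of the case ${\rm P}_5$. Van der Put and Top \cite[Theorem~6.1]{PT}, continuing \cite{PS}, included resonant exponents and reducible connections. This note gives an elementary proof of their theorem.

\subsection{Description of the spaces $\M$ and $\R$}
Fix $\theta_0,\theta_1,\theta_\infty\in\C$ and put $\theta=\theta_\infty+1$, $\alpha=e^{\pi i\theta_\infty}$. For $j=0,1$ choose $\lambda_j=\pm\theta_j/2$ with $\operatorname{Re}\lambda_j\geq0$, and put $\mu_j=e^{2\pi i\lambda_j}$. The time is $u\in\C$, and $t=e^{2\pi iu}$.

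\emph{Connections.} On the bundle $\V=\OO e_1\oplus\OO(-[\infty])e_2$ over $\PP^1$ consider
\begin{equation}\label{op}
\frac{\dd}{\dd z}+\frac1{z(z-1)}\begin{pmatrix}a&c\\ b&-a\end{pmatrix},
\end{equation}
where $a=a_0+a_1z+a_2z^2$, $b=b_0+b_1z\neq0$, $c=c_0+\dots+c_3z^3$ and
\begin{equation}\label{rel}
a_2^2+b_1c_3=\frac{t^2}4,\qquad 2a_2^2+2a_1a_2+a_2+b_0c_3+b_1c_2+2b_1c_3=\frac{t\theta}2 .
\end{equation}
For $j=0,1$ add a line $\ell_j$ in the fibre at $z=j$ on which the residue acts by $-\lambda_j$. The space $\M=\M(\theta_0,\theta_1,\theta_\infty)$ is the quotient by $\operatorname{Aut}\V$ of the space of all tuples $(u,a,b,c,\ell_0,\ell_1)$.

Let $\eta=\pm1$. A connection is \emph{reducible of type $\eta$} if it has an invariant line subbundle whose horizontal sections have the exponential factor $e^{\eta tz/2}$ at $\infty$. Let $\M(\eta)\subset\M$ consist of the connections that are not reducible of type $-\eta$.

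\emph{Monodromy.} A \emph{monodromy datum} consists of $M_0,M_1\in{\rm SL}_2(\C)$ with
\[(M_0M_1)_{11}=\alpha,\]
and of lines $k_j\subset\C^2$ on which $M_j$ acts by $\mu_j$. The equation says that $M_0M_1$ is the product of $\diag(\alpha,\alpha^{-1})$, a lower and an upper unipotent (Stokes) matrix. Write $v_+,v_-$ for the standard basis of $\C^2$. A datum is \emph{reducible of type $\eta$} if $M_0$ and $M_1$ preserve $\C v_\eta$. Its \emph{degree} is then
\begin{equation}\label{deg}
d(\delta_0,\delta_1,\eta)=\delta_0\lambda_0+\delta_1\lambda_1-\frac{1+\eta\theta}2,
\end{equation}
where $\delta_j=1$ if $k_j=\C v_\eta$ and $\delta_j=-1$ otherwise. This will turn out to be an integer.

Let $\R(\eta)$ be the space of data that are not reducible of type $-\eta$, modulo conjugation by diagonal matrices. Thus the two lower left entries ($\eta=-1$), or the two upper right entries ($\eta=1$), do not both vanish. Let $\R^\circ(\eta)\subset\R(\eta)$ be obtained by removing the reducible data of degree $\geq0$.

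\medskip
The main result (Theorem~\ref{main}): \emph{for all parameters and both signs $\eta$, the map $\RH^+$ that sends a connection to its monodromy datum and its time is an analytic isomorphism $\M(\eta)\to\R^\circ(\eta)\times\C$.}

\begin{Comments}\quad
\begin{enumerate}
\item These are the spaces of \cite{PT}, where $\eta$ is called $\epsilon_2$ and $\R(\eta)$ is called $\R^{\rm geom}(\theta_0,\theta_1,\theta_\infty,\epsilon_2=\eta)$. For $\theta_j\in\Z$ the lines $\ell_j,k_j$ are the parabolic structures. For $\theta_j\notin\Z$ they are determined by the matrices, and their existence only fixes the eigenvalues.
\item The parameters satisfy \emph{restr} if none of the eight numbers \eqref{deg} is an integer $<-1$. They are \emph{exceptional} if, moreover, the value $-1$ occurs both with $\eta=1$ and with $\eta=-1$. If they satisfy restr and are not exceptional, then $\R^{\rm geom}$ means $\R(\eta)$, for a sign $\eta$ such that $-1$ does not occur with $-\eta$. In this case $\M(\eta)=\M$ and $\R^\circ(\eta)=\R(\eta)$, and we obtain \cite[Theorem~6.1(1)]{PT}.
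\item For exceptional parameters we obtain \cite[Theorem~6.1(2)]{PT}, provided that reducible objects are required to have degree $-1$ on the monodromy side, as they are on the side of the connections. The proof of \cite[Proposition~3.2(3)]{PT} takes this agreement for granted, but the definition of the monodromy space there does not impose it. With all of $\R(\eta)$ as target, part~(2) is false (Remark~\ref{counter}). Corollary~\ref{cor} gives two correct forms: one shrinks the target, and the other keeps it and shifts $\theta_\infty$ in the source.
\end{enumerate}
\end{Comments}

In Section~\ref{S} the space $\M$ is placed in a larger set of connections, with no condition on the bundle or on reducibility. Sections~\ref{reg} and~\ref{irr} show that a flat bundle extends in exactly one way over each singular point. This gives a bijection with all monodromy data, and a degree formula identifies the reducible loci (Section~\ref{mon}). Section~\ref{iso} concludes.

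Apart from basic complex analysis, linear differential equations \cite{CL} and the formula $\deg=-\sum\operatorname{Res}$ for a connection on a line bundle, we use two theorems.
\begin{itemize}
\item[(A)] Every holomorphic vector bundle on $\PP^1$ is a direct sum of line bundles $\OO(n)$ \cite{Gr}.
\item[(B)] An injective holomorphic map between complex manifolds of equal dimension is an isomorphism onto an open subset \cite[p.~19]{GH}.
\end{itemize}

\subsection*{Comparison with earlier work}
The proof in \cite{PT} passes through differential modules over $\C(z)$. It classifies their invariant lattices case by case, defines the Stokes matrices by multisummation, and locates the reducible and split objects by computation. Its analytic core, the existence and uniqueness of a module with given data, is quoted from \cite[Theorem~1.7]{PS}. Here multisummation and the quoted theorem are replaced by Lemmas~\ref{rec} and~\ref{ext}, which are proved in full. The case distinctions are replaced by Lemmas~\ref{par} and~\ref{red}. From \cite{PT} we keep the definitions and charts, the splitting argument in Lemma~\ref{bundle}, and the final use of~(B). None of its results is assumed.

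The tools are classical. Gluing local solutions of an inverse monodromy problem goes back to Birkhoff \cite{Bi}; for the second Painlev\'e equation see Bolibruch, Its and Kapaev \cite{BIK}. Lemma~\ref{ext} is a special case of the Birkhoff--Malgrange--Sibuya theorem \cite{Si}. Cauchy integral equations are the usual way to solve such jump problems \cite{FZ}, and our case is easy because their kernel is not singular. Lemma~\ref{rec} uses Levinson's method \cite[Chapter~3]{CL}. The frame in Lemma~\ref{par} is Levelt's \cite{Le}. Matching parabolic structures with filtrations of the monodromy, and comparing degrees, is an idea of Simpson \cite{Sim}; see also \cite{IIS,Ya}.

\section{The set $\mathbf S(u)$ of connections}\label{S}

Fix $u$. On the universal covering of $\{|z|>1\}$ put $\zeta=tz$, with $\log\zeta=\log z+2\pi iu$. A prime denotes $\dd/\dd\zeta$. Set
\[
\varphi_\pm=\zeta^{(1\pm\theta)/2}e^{\pm\zeta/2},\qquad \rho=\frac{\varphi_+}{\varphi_-}=\zeta^\theta e^\zeta,\qquad \Lambda=\diag\Big(\frac{\varphi_+'}{\varphi_+},\frac{\varphi_-'}{\varphi_-}\Big).
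\]
One counterclockwise turn multiplies $\varphi_\pm$ by $\alpha^{\pm1}$.

Let $\mathbf S(u)$ be the set of isomorphism classes of tuples $(E,\nabla,\ell_0,\ell_1)$. Here $E$ is a holomorphic bundle of rank two on $\PP^1$, and $\nabla$ is a connection, holomorphic outside $0,1,\infty$, such that:
\begin{enumerate}
\item[(i)] At $z=j$, for $j=0,1$, the pole is at most simple. The residue has trace zero and acts by $-\lambda_j$ on the line $\ell_j\subset E_j$.
\item[(ii)] In a frame of $E$ at $\infty$ the horizontal sections satisfy $y'=Ay$, where $A$ is holomorphic at $\infty$ and has the trace and determinant of $\Lambda$ up to $O(\zeta^{-2})$.
\end{enumerate}
Condition (ii) does not depend on the frame, because a change of frame $H$ has $H'=O(\zeta^{-2})$. Call a frame \emph{adapted} if $A=\Lambda+O(\zeta^{-2})$. To find one, diagonalize $A(\infty)$, whose eigenvalues are $\pm\frac12$. Then remove the off-diagonal terms of order $\zeta^{-1}$ by a change of frame $1+K\zeta^{-1}$. Locally, both steps are holomorphic in any parameters.

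The connection on $\det E$ is holomorphic on $\C$ and has residue $1$ at $\infty$. So the monodromy has determinant $1$, and $\deg E=-1$.

\begin{Lemma}\label{bundle}
The points of $\M$ with time $u$ are the elements of $\mathbf S(u)$ that have no invariant line subbundle of degree $\geq0$.
\end{Lemma}

\begin{proof}
By (A), $E\cong\OO(n)\oplus\OO(-1-n)$ with $n\geq0$. The connection induces an $\OO$-linear map
\[\OO(n)\to\OO(-1-n)\otimes\Omega([0]+[1]+2[\infty])\cong\OO(1-n).\]
If $n\geq1$, this map is zero and $\OO(n)$ is invariant. So we may suppose that $E=\V$. The only line subbundle of degree $\geq0$ is then $\OO e_1$.

A frame at $\infty$ is $e_1,z^{-1}e_2$. The orders of the poles give the denominator and the degree bounds in \eqref{op}. The trace conditions say that the trace in the basis $e_1,e_2$ is entire and $O(z^{-2})$, that is, zero. The determinant condition in (ii) then reads
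\[
\Big(\frac a{z(z-1)}+\frac1{2z}\Big)^2+\frac{bc}{z^2(z-1)^2}=\Big(\frac t2+\frac\theta{2z}\Big)^2+O(z^{-2}),
\]
which is \eqref{rel}. Finally, $\OO e_1$ is invariant if and only if $b=0$.
\end{proof}

\section{The parabolic structure}\label{reg}

\emph{We work near $z=j$ and drop the index $j$.} Put $x=z-j$ and write $\nabla$ for $\nabla_{\dd/\dd x}$. Under (i), each $p_0\in\ell$ is the leading coefficient of a unique horizontal section $x^\lambda(p_0+p_1x+\cdots)$. Indeed, the Frobenius recursion for $p_n$, $n\geq1$, inverts $n+\lambda+\operatorname{Res}\nabla$, whose eigenvalues $n$ and $n+2\lambda$ are nonzero. The series converges, locally uniformly in any parameters. These sections form a line $k$, on which the local monodromy acts by $\mu$.

Conversely, take a flat bundle of rank two on a punctured disc. Suppose that its monodromy $M$ has determinant $1$ and acts by $\mu$ on a given line $k$ of multivalued horizontal sections. Choose a horizontal basis $y_1\in k$, $y_2$ with
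\[My_2=\mu^{-1}(y_2+2\pi i\kappa y_1),\qquad\text{where $\kappa=0$ if $2\lambda\notin\Z$.}\]
Then the following sections are single-valued:
\[f_1=x^{-\lambda}y_1,\qquad f_2=x^\lambda(y_2-\kappa y_1\log x).\]

\begin{Lemma}\label{par}
The flat bundle has exactly one extension $(E,\ell)$ over $x=0$ that satisfies {\rm(i)} and yields the line $k$. It has the frame $f_1,f_2$, and $\ell=\C f_1(0)$.
\end{Lemma}

\begin{proof}
We have
\[x\nabla f_1=-\lambda f_1,\qquad x\nabla f_2=\lambda f_2-\kappa x^{2\lambda}f_1,\]
and $\kappa x^{2\lambda}$ is holomorphic. So the frame $f_1,f_2$ defines an extension as required.

Let $(E,\ell)$ be any such extension. By the definition of $k$, the section $f_1$ is holomorphic and $f_1(0)$ spans $\ell$. The section $f_1\wedge f_2=y_1\wedge y_2$ is horizontal, so it generates $\det E$ at $0$. Hence $f_2=f+gf_1$, where $f_1,f$ is a frame of $E$ and $g=\sum_{n\in\Z}g_nx^n$ is holomorphic on a punctured disc. The equation for $f_2$ becomes
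\[\Big(x\frac{\dd g}{\dd x}-2\lambda g\Big)f_1=\lambda f-x\nabla f-\kappa x^{2\lambda}f_1 .\]
The right side is holomorphic, so $(n-2\lambda)g_n=0$ for $n<0$. As $\operatorname{Re}\lambda\geq0$, these $g_n$ vanish. Thus $f_1,f_2$ is a frame of $E$.
\end{proof}

An eigenvector $y$ of $M$ can serve as $y_1$ if $y\in k$, and otherwise as $y_2$ with $\kappa=0$. Therefore
\begin{equation}\label{exp}
y=x^{\delta\lambda}\cdot(\text{a holomorphic section of $E$, nonzero at }0),
\end{equation}
with $\delta=1$ if $y\in k$ and $\delta=-1$ otherwise.

\section{The irregular singular point}\label{irr}

\emph{The Stokes data are read off from two decaying solutions.} Let $\Sigma_+$ be the sector $0\leq\arg\zeta\leq2\pi$, and let $\Sigma_-$ be the sector $-\pi\leq\arg\zeta\leq\pi$.

\begin{Lemma}\label{rec}
In an adapted frame there are horizontal sections $B_\pm$ with
\[B_\pm=\varphi_\pm\cdot\big(v_\pm+O(\zeta^{-1})\big)\quad\text{on }\Sigma_\pm .\]
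They depend holomorphically on any parameters on which $A$ does.
\end{Lemma}

\begin{proof}
Write $A=\Lambda+P$ with $\|P\|\leq N|\zeta|^{-2}$. Differentiation shows that $B_-=\varphi_-m$ is horizontal if
\[m(\zeta)=v_--\int_\zeta^{\infty}\diag\Big(\frac{\rho(\zeta)}{\rho(s)},1\Big)P(s)\,m(s)\,\dd s .\]
We solve this on the part $|\zeta|\geq R\geq|\theta|$ of $\Sigma_-$. The path follows the circle $|s|=|\zeta|$ to $\arg s=0$, and then the real axis. On the arc $\operatorname{Re}s\geq\operatorname{Re}\zeta$, and on the ray $|\rho|$ increases. So $|\rho(\zeta)/\rho(s)|\leq e^{\pi|\theta|}$, and the integral is at most
\[e^{\pi|\theta|}(\pi+1)N\,|\zeta|^{-1}\sup\|m\| .\]
For large $R$ the right side of the equation is therefore a contraction on the bounded continuous functions that are holomorphic in the interior. Its fixed point is $v_-+O(\zeta^{-1})$. The iteration converges locally uniformly in the parameters.

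For $B_+$ use $v_+$, the ray $\arg s=\pi$ and the kernel $\diag(1,\rho(s)/\rho(\zeta))$.
\end{proof}

Both estimates hold for $0\leq\arg\zeta\leq\pi$. Hence $B_+,B_-$ is a basis. Moreover, $\C B_+$ consists of the solutions that tend to $0$ along $\arg\zeta=\pi$, and $\C B_-$ of those that tend to $0$ along $\arg\zeta=0$. These two \emph{recessive lines} do not depend on the frame.

Let $T$ be the monodromy $(Ty)(\zeta)=y(e^{2\pi i}\zeta)$, written in the basis $B_+,B_-$. Along $\arg\zeta=0$ we have $TB_+=\alpha\varphi_+\cdot(v_++o(1))$. Hence $T_{11}=\alpha$.

\medskip
\emph{The converse.} Take any flat bundle on a punctured neighbourhood of $\infty$, with a horizontal basis $B_+,B_-$ in which $T\in{\rm SL}_2(\C)$ and $T_{11}=\alpha$. Then
\[TB_+=\alpha B_++T_{21}B_-,\qquad T^{-1}B_-=\alpha B_--T_{12}B_+ .\]
Regard $\sigma_\pm=B_\pm/\varphi_\pm$, taken on $\Sigma_\pm$, as a section over the $\zeta$-plane near $\infty$, slit along the ray $\pm\zeta>0$. Write $[\,\cdot\,]$ for the boundary value from above minus the one from below. The two identities become
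\begin{equation}\label{jump}
[\sigma_\pm]=w_\pm\sigma_\mp\quad\text{on }\pm\zeta>0,\qquad w_+=-\frac{T_{21}}{\alpha\rho},\quad w_-=\frac{T_{12}\,\rho}{\alpha}.
\end{equation}
Here $\arg\zeta=0$ in $w_+$ and $\arg\zeta=\pi$ in $w_-$, so each $w_\pm$ decays exponentially along its ray. The pair $\sigma_+,\sigma_-$ is a frame over the upper half-plane. Since the jumps are unipotent, it is also a frame over the lower one.

\begin{Lemma}\label{ext}
The flat bundle has exactly one extension over $\infty$ that satisfies {\rm(ii)} and has the recessive lines $\C B_\pm$.
\end{Lemma}

\begin{proof}
\emph{Uniqueness.} By Lemma~\ref{rec}, any such extension has an adapted frame in which $\sigma_\pm=v_\pm+O(\zeta^{-1})$; one only has to rescale the two frame vectors. The transition matrix between two such frames tends to $1$ at $\infty$. So it is holomorphic and invertible there.

\emph{Existence.} We construct $\C^2$-valued functions $m_\pm$ with the jumps \eqref{jump}. Orient $\Gamma_+=[R,\infty)$ and $\Gamma_-=(-\infty,-R]$ from left to right, and consider
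\begin{equation}\label{cauchy}
m_\pm(\zeta)=v_\pm+\frac1{2\pi i}\int_{\Gamma_\pm}\frac{w_\pm(s)\,m_\mp(s)}{s-\zeta}\,\dd s .
\end{equation}
First read this as an equation for the pair of bounded continuous functions $m_+|_{\Gamma_-}$, $m_-|_{\Gamma_+}$. Then $s$ and $\zeta$ lie on opposite rays, so $|s-\zeta|\geq2R$. Since $w_\pm$ is integrable on $\Gamma_\pm$, the right side is a contraction for large $R$. Inserting its fixed point in \eqref{cauchy} defines $m_\pm$ holomorphically on $\C\setminus\Gamma_\pm$.

The function $m_\mp$ is bounded for $\pm\operatorname{Re}s\geq0$. So for $\zeta$ in the upper (lower) half-plane we may turn $\Gamma_\pm$ about its endpoint, through the angle $\pi/4$, into the lower (upper) half-plane. On the new ray $w_\pm$ still decays exponentially, and $|s-\zeta|\geq|\zeta|/3$ if $|\zeta|\geq2R$. Thus $m_\pm$ has continuous boundary values from both sides, and uniformly
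\[m_\pm=v_\pm+O(\zeta^{-1}),\qquad m_\pm'=O(\zeta^{-2}).\]
The residue theorem, applied between the two turned rays, gives $[m_\pm]=w_\pm m_\mp$.

For large $|\zeta|$ the rule $\sigma_\pm\mapsto m_\pm$ trivializes the bundle over each half-plane. The jumps agree, so the two trivializations join continuously, hence holomorphically, across the real axis. Use this trivialization to extend the bundle over $\infty$. In it $B_\pm=\varphi_\pm m_\pm$. With $m=(m_+,m_-)$ we get
\[A=m\Lambda m^{-1}+m'm^{-1}=m\Lambda m^{-1}+O(\zeta^{-2}).\]
So $A$ is bounded, hence holomorphic at $\infty$, and (ii) holds. Finally, $B_+$ and $B_-$ decay along the required rays.
\end{proof}

\section{The monodromy data and the reducible locus}\label{mon}

Let $W$ be the space of horizontal sections near $z=2$. They continue to the universal covering of $\{|z|>1\}$. Fix positive simple loops at $z=2$, around $0$ and around $1$, that freely generate $\pi_1(\C\setminus\{0,1\})$ and whose monodromies satisfy $M_0M_1=T$. Transport the lines of Section~\ref{reg} along these loops to lines $k_0,k_1\subset W$. In the basis $B_+,B_-$ this gives a monodromy datum, unique up to diagonal conjugation.

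This is the datum used in \cite{PT}. There the basis is obtained by summing the formal solutions in the direction $\arg(tz)=\pi/2$. These sums keep their asymptotics on $0\leq\arg\zeta\leq\pi$, so they span the recessive lines.

\begin{Proposition}\label{bij}
For each $u$, the set $\mathbf S(u)$ is in this way mapped bijectively onto the set of all monodromy data modulo diagonal conjugation.
\end{Proposition}

\begin{proof}
A pair $(M_0,M_1)$ is the same thing as a flat bundle on $\C\setminus\{0,1\}$ with a basis $B_+,B_-$ of $W$, up to isomorphism. Diagonal conjugation rescales the basis. By Lemmas~\ref{par} and~\ref{ext}, the flat bundle has exactly one extension to an element of $\mathbf S(u)$ with the prescribed lines $k_0$, $k_1$, $\C B_+$, $\C B_-$.
\end{proof}

\begin{Lemma}\label{red}
The invariant line subbundles of an element of $\mathbf S(u)$ correspond to those of the two lines $\C B_\eta$ that are preserved by $M_0$ and $M_1$. The subbundle belonging to $\C B_\eta$ has type $\eta$ and degree \eqref{deg}.
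\end{Lemma}

\begin{proof}
The horizontal sections of an invariant line subbundle $L$ form an invariant line $\C y\subset W$. Suppose that $y$ involves both $B_+$ and $B_-$. Then its direction tends to $\C v_+$ along $\arg\zeta=0$ and to $\C v_-$ along $\arg\zeta=\pi$. This is impossible, because both limits are the fibre $L_\infty$.

Conversely, let $\C B_\eta$ be invariant. Then $w_\eta=0$, so $\sigma_\eta$ is single-valued and extends over $\infty$ with the value $v_\eta$. Together with \eqref{exp}, this shows that $B_\eta$ spans an invariant line subbundle on $\PP^1$. Its residues at $0,1,\infty$ are $-\delta_0\lambda_0$, $-\delta_1\lambda_1$ and $(1+\eta\theta)/2$. The degree is minus their sum.
\end{proof}

In particular, a split connection is reducible of both types. So $\M(\eta)$ contains none, as is required in \cite[Section~5.1]{PT}.

\section{The extended Riemann--Hilbert map}\label{iso}

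\begin{Lemma}\label{smooth}
The spaces $\M$ and $\R(\eta)$ are smooth, of dimensions $3$ and $2$.
\end{Lemma}

\begin{proof}
The pairs (traceless matrix, eigenline for $-\lambda_j$) form a bundle of affine lines over $\PP^1$, hence a smooth surface. So do the pairs $(M_j,k_j)$.

\emph{The space $\M$.} Without the equations \eqref{rel}, the tuples $(u,a,b,c,\ell_0,\ell_1)$ form a manifold of dimension $8$. Such a tuple is given by $u$, the two pairs (residue, line), and three numbers $p,q,r$ that add $z(z-1)p$ to $a$ and $z(z-1)(q+rz)$ to $c$. The Jacobian of \eqref{rel} with respect to $p,q,r$ is
\[\begin{pmatrix}2a_2&0&b_1\\ *&b_1&b_0+b_1\end{pmatrix}.\]
It has rank two. This is clear if $b_1\neq0$; and if $b_1=0$, then $b_0\neq0$ and $a_2^2=t^2/4\neq0$. So the solutions form a manifold of dimension $6$.

The three-dimensional group $G=\operatorname{Aut}\V/\C^*$ rescales $b$, and it replaces $a$ by $a-hb$ with $\deg h\leq1$. Hence the open set $b_1\neq0$ is the product of $G$ and the slice $b_1=1$, $a_1=a_2=0$. Likewise, the open set $b_0\neq0$ is the product of $G$ and the slice $b_0=1$, $a_0=a_1=0$. These slices are the charts of $\M$, and they are smooth of dimension $3$.

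\emph{The space $\R(\eta)$.} With $\Pi=\diag(1,0)$, the equation for the data is $\operatorname{tr}(\Pi M_0M_1)=\alpha$. Suppose that its differential vanishes at a datum. Conjugating the two pairs $(M_j,k_j)$ separately gives $T\Pi=M_1\Pi M_0=\Pi T$. So $T$ is diagonal and $M_1\Pi M_0=\alpha\Pi$. Comparing images and kernels shows that $M_1$ preserves $\C v_+$ and $M_0$ preserves $\C v_-$. As $M_0M_1$ is diagonal, both matrices are diagonal, which is excluded. So the admitted data form a smooth threefold. The charts of the quotient are the slices on which one of the two off-diagonal entries in the definition of $\R(\eta)$ equals $1$.
\end{proof}

\begin{Theorem}\label{main}
Let $\theta_0,\theta_1,\theta_\infty$ be arbitrary and let $\eta=\pm1$. Then $\M(\eta)$ is open in $\M$, the set $\R^\circ(\eta)$ is open in $\R(\eta)$, and
\[\RH^+\colon\ \M(\eta)\longrightarrow\R^\circ(\eta)\times\C\]
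is an analytic isomorphism.
\end{Theorem}

\begin{proof}
Locally on $\M$, the sections $B_\pm$ and the Frobenius series depend holomorphically on the point, and so do their continuations along paths. Thus the monodromy datum is holomorphic. By Lemma~\ref{red}, $\M(\eta)$ is open, and $\RH^+$ maps it holomorphically to $\R(\eta)\times\C$. By Proposition~\ref{bij} and Lemmas~\ref{bundle} and~\ref{red}, this map is injective with image $\R^\circ(\eta)\times\C$. Now apply Lemma~\ref{smooth} and~(B).
\end{proof}

\begin{Corollary}\label{cor}
Suppose that the parameters satisfy restr.
\begin{enumerate}
\item If they are not exceptional, then $\RH^+\colon\M\to\R^{\rm geom}\times\C$ is an analytic isomorphism.
\item If they are exceptional, let $\eta=\pm1$. Then $\RH^+$ maps $\M(\eta)$ isomorphically onto $\R^\circ(\eta)\times\C$, and $\R^\circ(\eta)$ is the part of $\R(\eta)$ where reducible data have degree $-1$. Moreover,
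\[\RH^+\colon\ \M(\theta_0,\theta_1,\theta_\infty+2\eta)\longrightarrow\R(\eta)\times\C\]
is an analytic isomorphism.
\end{enumerate}
\end{Corollary}

\begin{proof}
We have $d(-\delta_0,-\delta_1,-\eta)=-1-d(\delta_0,\delta_1,\eta)$. So restr leaves only $-1$ and $0$ as integer values of $d$.

(1) The value $-1$ does not occur with $-\eta$, and hence $0$ does not occur with $\eta$. So all degrees of type $\eta$ are negative, which gives $\R^\circ(\eta)=\R(\eta)$. All degrees of type $-\eta$ are $\geq0$, which gives $\M(\eta)=\M$ by Lemma~\ref{bundle}.

(2) The first assertion is Theorem~\ref{main}. Replacing $\theta_\infty$ by $\theta_\infty+2\eta$ does not change $\R(\eta)$. It lowers the degrees of type $\eta$ by $1$ and raises those of type $-\eta$ by $1$. The former are now negative and the latter are $\geq0$, and we conclude as in~(1).
\end{proof}

\begin{Remark}\label{counter}
\emph{For all exceptional parameters, $\R^\circ(\eta)\neq\R(\eta)$.} Indeed, $-1$ occurs with $-\eta$, so $d(\delta_0,\delta_1,\eta)=0$ for some signs $\delta_j$. If $\lambda_j=0$, we take $\delta_j=1$. Then $\delta_j=-1$ implies $2\lambda_j\notin\Z$, since otherwise changing $\delta_j$ would make $d$ a positive integer.

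Choose non-diagonal $M_j\in{\rm SL}_2(\C)$ with $M_jv_\eta=\mu_j^{\delta_j}v_\eta$, and let $k_j$ be the eigenline for $\mu_j$. From $d=0$ we get $\mu_0^{\delta_0}\mu_1^{\delta_1}=\alpha^\eta$, and so $(M_0M_1)_{11}=\alpha$. This is a point of $\R(\eta)$ of degree $0$. It is not the monodromy of any point of $\M$.

An example is $\theta_0=\theta_1=\frac12$, $\theta_\infty=-1$, $\eta=-1$. The reducible locus of $\R(-1)$ then consists of two projective lines, as noted in \cite[Section~3, (v)(f)]{PT}. On one of them $M_0$ and $M_1$ act on $v_-$ by $-i$, and the degree is $-1$. On the other they act by $i$, and the degree is $0$. Only the first line lies in the image of the Riemann--Hilbert map.
\end{Remark}

\end{document}
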